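\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Restated}{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Fact}[subsubsection]{Fact}
\newtheorem{Definition}[subsubsection]{Definition}
\newtheorem{Example}[subsubsection]{Example}
\newtheorem{Remark}[subsubsection]{Remark}

\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\VF}{\mathrm{VF}_{\res,\iota}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{Total residue maps and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

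\begin{abstract}
Kartas (2022) proved that the theory $\VF$ of valued fields with a lift of the residue field and a \textit{total residue} map has no model companion. We give a short proof by linear algebra. An existential formula involves a bounded number of values of $\res$, whereas a certain universal formula prescribes arbitrarily many independent ones. We also give a direct proof of his theorem that $(k(\!(t)\!),\res)$ is undecidable for infinite $k$, by interpreting $\N$ as the set of power maps on $k$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a valued field with valuation ring $\Oo$ and residue field $k$, and suppose that $k$ is embedded in $K$ by a lift $\iota$. A \textit{total residue} map is a $k$-linear form $\res:K\to k$ which agrees with the residue map on $\Oo$. The basic example takes a Laurent series to its constant term. Over $\F_p$ this example is definable in the field $\F_p(\!(t)\!)$ from the parameter $t$, by an observation of Becker-Denef-Lipshitz \cite{BDL}. This led Kartas \cite{Kar} to introduce the theory $\VF$ of all such structures. His main result is:

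\begin{Theorem}\label{companion}
There is no model companion for $\VF$.
\end{Theorem}

The proof in \cite{Kar} goes through existentially closed models. It first develops a procedure for extending $\res$ along an extension of valued fields (\S1.2 there). This is applied to two valuations on $K(X)$, one of which requires a delicate linear independence lemma (\S1.3). A contradiction is then reached in an ultrapower of a saturated model (\S1.4). We know of no other proof in the literature.

The proof below uses none of these steps. We keep the valued field fixed and \textit{change} $\res$. An existential formula with $n$ occurrences of $\res$ stays true if we add to $\res$ a linear form vanishing on $\Oo$ and on $n$ further elements. On the other hand, a single universal formula can force $\res$ to vanish on $n+1$ elements which are independent modulo $\Oo$, for any $n$. This is incompatible with model completeness. The only result quoted is that a model-complete theory reduces every formula to an existential one.

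We also reprove the undecidability theorem of \cite{Kar}, in the following form:

\begin{Theorem}\label{arithmetic}
Let $k$ be an infinite field. Let $K$ be $k(\!(t)\!)$, or more generally a Hahn field $k(\!(t^\Gamma)\!)$ with $\Gamma\neq 0$, or the Puiseux series field $k\{\!\{t\}\!\}$.
\begin{enumerate}[label=(\roman*)]
\item In the language $L_{\res}$, the field $K$ interprets $(\N,+,\cdot)$ without parameters, and so has an undecidable theory.
\item In the language $L_{\res,\iota}$, already the $\exists\forall$-theory of $K$ is undecidable.
\end{enumerate}
\end{Theorem}

The languages are recalled in \S\ref{axioms}. Two separate arguments are given in \cite{Kar}. One uses a constant for $t$ and Denef's results on Hilbert's tenth problem over $k[t]$. The other assumes that $\Gamma$ has rank $1$ and uses Cherlin's results on weak monadic second-order theories of fields. Here one interpretation serves both purposes, with no constant and no restriction on the rank. The role of $\iota$ in the quantifier count is discussed in Remark \ref{count}.

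Both proofs rest on the expression $\res(c/(1-a\beta))$ and its expansion as a polynomial in $\beta\in k$. This device is due to Kartas, as is the definability of the lift in Hahn fields; we include the proofs. Linear dependence is known to govern the existence of model companions for other expansions by linear data, see d'Elb\'ee \cite{dE} and Chini \cite{Chi}. Coding integers by powers is an old idea, see R. Robinson \cite{Rob}, and our coding is the classical description of the endomorphisms of the multiplicative group.

\section{Valued fields with a total residue map}

We write $v$ for the valuation, $\fm$ for the maximal ideal of $\Oo$ and $\pi:\Oo\to k$ for the residue map. Outside formal formulas, $\iota$ is left implicit. By convention $0\in\N$.

\subsection{The theory $\VF$}\label{axioms}

The language $L_{\mathrm{val}}$ has a field sort, a value group sort and a residue field sort, with a symbol for $v$. Adding a symbol $\res:K\to k$ gives $L_{\res}$, and adding further $\iota:k\to K$ gives $L_{\res,\iota}$. The axioms of $\VF$ say that:
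\begin{enumerate}
\item $(K,v)$ is an equicharacteristic valued field with residue field $k$, and $\iota$ is a field embedding which is a section of $\pi$;
\item $\res$ coincides with $\pi$ on $\Oo$;
\item $\res$ is linear over $k$.
\end{enumerate}

\begin{Example}
Laurent, Hahn and Puiseux series fields are models, where $\iota$ is the inclusion of the constants and $\res$ takes the coefficient of $t^0$.
\end{Example}

\subsection{Residues of geometric series}

In any model of $\VF$, given $a\in\fm$ and $c\in K$, define
$$F_{a,c}:k\to k:\beta\mapsto \res\Big(\frac{c}{1-a\beta}\Big).$$

\begin{Lemma}\label{geometric}
If $a\in\fm$ and $ca^{n+1}\in\fm$, then for all $\beta\in k$ we have
$$F_{a,c}(\beta)=\sum_{i=0}^{n}\res(ca^i)\,\beta^i.$$
\end{Lemma}

\begin{proof}
Apply $\res$ to the identity
$$\frac{c}{1-a\beta}=\sum_{i=0}^{n}ca^i\beta^i+\frac{ca^{n+1}\beta^{n+1}}{1-a\beta}.$$
Since $1-a\beta$ is a unit of $\Oo$, the last term lies in $\fm$, where $\res$ vanishes.
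\end{proof}

\subsection{Non-existence of a model companion}

\subsubsection{Model companions}
A \textit{model companion} of a theory $T$ is a model-complete theory $T^*$ such that each model of either theory embeds in a model of the other.

\begin{Fact}[Robinson's test, see \S3.2 \cite{TZ}]\label{robinson}
Modulo a model-complete theory, every formula is equivalent to an existential formula.
\end{Fact}

\subsubsection{Proof of Theorem \ref{companion}}

\begin{Restated}
There is no model companion for $\VF$.
\end{Restated}

\begin{proof}
Suppose that $T^*$ is a model companion. Consider the universal formula
$$\theta(x,y):\quad \forall\beta\in k\ \,\forall z\in K\ \big(z\cdot(1-x\cdot\iota(\beta))=y\ \to\ \res(z)=0\big).$$
In a model of $\VF$ and for $a\in\fm$, the statement $\theta(a,c)$ says that $F_{a,c}$ is identically zero. By Fact \ref{robinson}, $\theta$ is equivalent modulo $T^*$ to an existential formula $\psi(x,y)$. Let $n$ be the number of occurrences of the symbol $\res$ in $\psi$.

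Choose embeddings
$$\Q(\!(t)\!)\subseteq M^*\subseteq M\qquad\text{with } M^*\models T^* \text{ and } M=(K,v,\res,\iota)\models\VF.$$
The residue field $k$ of $M$ contains $\Q$, so it is infinite. Set $a=t^2$ and $c=t^{-2n-1}$. The elements
$$c,\ ca,\ \dots,\ ca^n\qquad\text{are}\qquad t^{-2n-1},\ t^{-2n+1},\ \dots,\ t^{-1},$$
so $\res$ vanishes on all of them, while $ca^{n+1}=t\in\fm$. By Lemma \ref{geometric}, $\theta(a,c)$ holds in $M$. Being universal, it holds in $M^*$. Hence $\psi(a,c)$ holds in $M^*$ and, being existential, also in $M$.

Fix witnesses for $\psi(a,c)$ in $M$. Let $b_1,\dots,b_n\in K$ be the elements to which the $n$ occurrences of $\res$ are then applied, and put
$$W=\Oo+kb_1+\dots+kb_n.$$
The $n+1$ elements $c,ca,\dots,ca^n$ have distinct negative valuations, so they are $k$-linearly independent modulo $\Oo$. Since $\dim_k W/\Oo\leq n$, we have $ca^j\notin W$ for some $j\leq n$. Choose a linear form $\lambda:K\to k$ with $\lambda(W)=0$ and $\lambda(ca^j)=1$, and let
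$$M'=(K,v,\res+\lambda,\iota).$$
We note three properties of $M'$:
\begin{enumerate}[label=(\roman*)]
\item $M'\models\VF$, because $\lambda$ is linear and vanishes on $\Oo$.
\item $M'\models\psi(a,c)$, with the same witnesses. Indeed $\lambda(b_i)=0$ for all $i$, so by induction on subterms, every term in $\psi$ has the same value in $M'$ as in $M$.
\item $M'\models\neg\theta(a,c)$. Indeed, by Lemma \ref{geometric} the function $F_{a,c}$ of $M'$ is given by the polynomial $\sum_{i=0}^n\lambda(ca^i)X^i$. This polynomial is non-zero and $k$ is infinite.
\end{enumerate}
By (i), $M'$ embeds in a model of $T^*$. Both $\psi$ and $\neg\theta$ are existential, so that model satisfies $\psi(a,c)\wedge\neg\theta(a,c)$. This contradicts the choice of $\psi$.
\end{proof}

\begin{Remark}
Since only $\res$ was changed, the proof gives more. Let $S$ be a set of sentences in which $\res$ does not occur. Assume that $S$ and axiom (1) have a common model with non-trivial valuation and infinite residue field. Then $\VF\cup S$ has no model companion. To see this, pick $t\in\fm\setminus\{0\}$ in such a model. The elements $t^{-1},t^{-2},\dots$ are independent modulo $\Oo$, so $\pi$ extends to a linear form vanishing on all of them. Now use the resulting structure in place of $\Q(\!(t)\!)$. For instance, one may prescribe the characteristic, or require the field to be henselian or algebraically closed.
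\end{Remark}

\section{Undecidability of series fields with a total residue map}

In this section $k$ and $K$ are as in Theorem \ref{arithmetic}. In the Hahn case, $t$ stands for $t^\gamma$ with some fixed $\gamma>0$.

\subsection{Definability in $L_{\res}$}

\begin{Lemma}\label{lift}
For $x\in K$ and $\beta\in k$, we have
$$x=\iota(\beta)\iff\forall y\ \big(\res(xy)=\beta\cdot\res(y)\big).$$
Hence $\iota$ and the map $(a,c,\beta)\mapsto F_{a,c}(\beta)$ are $\emptyset$-definable in $L_{\res}$.
\end{Lemma}

\begin{proof}
The right-hand side says that $\res$ vanishes on the ideal $(x-\iota(\beta))K$. This ideal is $0$ or $K$, and $\res\neq0$.
\end{proof}

\begin{Fact}[Neumann's lemma \cite{Neu}]\label{neumann}
Let $a,c\in k(\!(t^\Gamma)\!)$ with $v(a)>0$. Each $q\in\Gamma$ lies in the support of $ca^i$ for only finitely many $i\in\N$, and $c/(1-a)=\sum_{i\in\N}ca^i$, the sum being taken coefficientwise.
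\end{Fact}

\begin{Lemma}\label{polynomial}
For all $a\in\fm$ and $c\in K$, the function $F_{a,c}$ is given by a polynomial over $k$. For $(a,c)=(t,t^{-n})$, this polynomial is $X^n$.
\end{Lemma}

\begin{proof}
If the value group has rank $1$, as for Laurent and Puiseux series, then $ca^{n+1}\in\fm$ for some $n$, and Lemma \ref{geometric} applies. For a general Hahn field, Fact \ref{neumann} applied to $a\beta$ gives $F_{a,c}(\beta)=\sum_i\res(ca^i)\beta^i$. Applied to $a$, it shows that almost all the coefficients $\res(ca^i)$ are zero. The last assertion follows from Lemma \ref{geometric}.
\end{proof}

\subsection{Interpreting arithmetic}

As $k$ is infinite, we may identify polynomials with the functions they define.

\begin{Lemma}\label{powers}
Let $F\in k[X]$ satisfy $F(1)=1$ and $F(\alpha\beta)=F(\alpha)F(\beta)$ for all $\alpha,\beta\in k$. Then $F=X^n$ for some $n\in\N$.
\end{Lemma}

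\begin{proof}
We have $F\neq0$ and $F(XY)=F(X)F(Y)$ in $k[X,Y]$. Compare the coefficients of $Y^n$, where $n=\deg F$.
\end{proof}

\begin{Fact}[Davis-Putnam-Robinson-Matiyasevich, see \cite{Dav}]\label{dprm}
No algorithm decides whether a finite system of equations of the forms $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=x_l$ has a solution in $\N$.
\end{Fact}

\begin{proof}[Proof of Theorem \ref{arithmetic}]
(i) Let $D$ be the set of pairs $p=(a,c)\in\fm\times K$ such that
$$F_p(1)=1\quad\text{and}\quad\forall\alpha,\beta\in k\ \big(F_p(\alpha\beta)=F_p(\alpha)F_p(\beta)\big).$$
By Lemmas \ref{polynomial} and \ref{powers}, there is a surjection $e:D\to\N$ with $F_p=X^{e(p)}$. For $p,q,r\in D$ we have
\begin{align*}
e(p)=e(q)&\iff\forall\beta\in k\quad F_p(\beta)=F_q(\beta),\\
e(p)=1&\iff\forall\beta\in k\quad F_p(\beta)=\beta,\\
e(p)+e(q)=e(r)&\iff\forall\beta\in k\quad F_p(\beta)\cdot F_q(\beta)=F_r(\beta),\\
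e(p)\cdot e(q)=e(r)&\iff\forall\beta\in k\quad F_p(F_q(\beta))=F_r(\beta).
\end{align*}
By Lemma \ref{lift}, the set $D$ and these relations are $\emptyset$-definable in $L_{\res}$. Thus $e$ is an interpretation of $(\N,+,\cdot)$.

(ii) In $L_{\res,\iota}$, the set $D$ and the four relations are defined by universal formulas. Indeed, working from the inside out, replace each $F_{a,c}(\tau)$ by $\res(z)$, where $z$ is a new variable, universally quantified under the hypothesis $z\cdot(1-a\cdot\iota(\tau))=c$. For $a\in\fm$, exactly one $z$ satisfies this hypothesis. The solvability in $\N$ of a system as in Fact \ref{dprm} is therefore expressed by an $\exists\forall$-sentence, which can be computed from the system.
\end{proof}

\begin{Remark}\label{count}
In \S2.2 \cite{Kar}, the $\exists\forall$ bound is stated for $L_{\res}$ with a constant for $t$. The sentences used there quantify universally over the subfield $\iota(k)\subseteq K$. If this counts as one quantifier, as it does when $\iota$ is in the language or $\res$ is viewed as a map $K\to K$, then part (ii) recovers that statement and removes the constant. If $\iota$ is instead eliminated through its universal definition, then both those sentences and ours become $\exists\forall\exists$. We do not claim an $\exists\forall$ bound in the three-sorted language without $\iota$.
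\end{Remark}

\subsection{The complex residue}

Let $\Res_0(f)$ denote the coefficient of $t^{-1}$ in $f$.

\begin{Corollary}
The valued fields $\C(\!(t)\!)$ and $\C\{\!\{t\}\!\}$, equipped with $\Res_0$, interpret $(\N,+,\cdot)$ without parameters. In particular, they are undecidable.
\end{Corollary}

\begin{proof}
The proof of Lemma \ref{lift} works for any non-zero linear form, so $\iota$ is $\emptyset$-definable from $\Res_0$. Moreover $\Res_0(c/(1-a\beta))=F_{a,ct}(\beta)$, so using $\Res_0$ in place of $\res$ produces the same family of functions on $\C$. The proof of Theorem \ref{arithmetic}(i) now applies unchanged.
\end{proof}

\end{document}
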